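\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\HH}{\mathbb{H}^{\infty}}
\newcommand{\kk}{\mathrm{k}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\argcosh}{argcosh}
\renewcommand{\epsilon}{\varepsilon}

\title[Non-simplicity of the Cremona group]{A short proof of the non-simplicity of the Cremona group over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Lonjou proved that the plane Cremona group is not simple, whatever the ground field, by showing that certain H\'enon maps have the WPD property and applying a theorem of F.~Dahmani, V.~Guirardel and D.~Osin. We give a short proof of this WPD property which uses only pole orders, degrees of polynomials and expansions of integers in base $n$. It also shows that one map, $(x,y)\mapsto(y,y^6-x)$, works for all fields.
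\end{abstract}

\maketitle

\section*{Introduction}

Whether the group $\Bir(\PP_\kk)$ of birational transformations of the plane is simple was an open question for more than a century. S.~Cantat and S.~Lamy \cite{CL} gave a negative answer for algebraically closed fields $\kk$, by applying small cancellation to the action of this group on an infinite-dimensional hyperbolic space $\HH$. A.~Lonjou \cite{Lon} then removed the assumption on the field. The purpose of this article is to give a simpler proof of her theorem.

\begin{thm}[\cite{Lon}]\label{thm:simple}
Let $\kk$ be an arbitrary field. Then $\Bir(\PP_\kk)$ has a non-trivial proper normal subgroup.
\end{thm}

Suppose that a group $G$ acts by isometries on a metric space $X$. For $Z\subset X$, write $\Fix_\epsilon Z$ for the set of elements of $G$ that move each point of $Z$ by at most $\epsilon$. An element $g\in G$ is \emph{loxodromic} if the orbit maps $j\mapsto g^jz$ are quasi-isometric embeddings of $\Z$. It has the \emph{WPD property} of M.~Bestvina and K.~Fujiwara \cite{BF} if, for all $z\in X$ and $\epsilon\geq0$, the set $\Fix_\epsilon\{z,g^Mz\}$ is finite for some $M\geq1$. As in \cite{Lon}, normal subgroups will come from the following general result.

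\begin{thm}[\cite{DGO}]\label{thm:DGO}
Let $G$ act by isometries on a geodesic $\delta$-hyperbolic space, and let $g\in G$ be a loxodromic element with the WPD property.
\begin{enumerate}
\item For some $m\geq1$, the normal subgroup generated by $g^m$ is a free group.
\item If $G$ is not virtually cyclic, it is SQ-universal: each countable group is a subgroup of some quotient of $G$.
\end{enumerate}
\end{thm}

See \cite[Theorem 5.3 and Proposition 6.34]{DGO} for (1), and \cite[Theorems 6.8 and 8.1]{DGO} for (2). The problem is thus to find a WPD element in the Cremona group, and this is the main result.

\begin{thm}\label{thm:WPD}
Let $\kk$ be a field and let $n\geq2$ be an integer that is not a power of the characteristic of $\kk$. For the action of $\Bir(\PP_\kk)$ on $\HH$, the map
\[h_n\colon(x,y)\longmapsto(y,\,y^n-x)\]
is loxodromic and has the WPD property.
\end{thm}

In \cite{Lon} this is proved when the characteristic does not divide $n$. The weaker hypothesis above allows $n=6$ over every field, and it is optimal when $\kk$ is infinite. Indeed, if $n$ is a power of the characteristic, then $h_n^{-1}\circ(x+a,y+b)\circ h_n=(x+a^n-b,y+a)$. All translations then fix the whole $h_n$-orbit of the class of a line, and the WPD property fails. (The introduction of \cite{Lon} asserts this failure whenever the characteristic divides $n$. By Theorem~\ref{thm:WPD}, it occurs only for powers of the characteristic.)

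The stronger consequences drawn in \cite{Lon} follow as well.

\begin{thm}[\cite{Lon}]\label{thm:SQ}
Over any field $\kk$, the group $\Bir(\PP_\kk)$ is SQ-universal and has a non-trivial free normal subgroup.
\end{thm}

Let us compare the argument with earlier ones. The maps $h_n$ and the appeal to Theorem~\ref{thm:DGO} are due to Lonjou. Her proof of the WPD property has four parts. A study of geodesic tubes in $\HH$ reduces the problem to one small value of $\epsilon$. The axis of $h_n$ is computed from towers of infinitely near base points. Numerical estimates adapted from \cite{CL} show that a map which almost fixes a certain point of the axis is linear. Finally, a comparison of coefficients leaves finitely many linear maps. N.~Shepherd-Barron \cite{SB} treats general loxodromic elements, building on \cite{CL}. This leads to a classification, over algebraically closed fields, of the loxodromic elements having a power that generates a proper normal subgroup \cite[Theorem C]{CGL}. For the smaller group of polynomial automorphisms, WPD elements are obtained from the Jung--van der Kulk theorem and the associated tree \cite{MO,LL}.

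Of Lonjou's four parts we keep only the last, which becomes Step~4 below. We treat all $\epsilon$ at once, and we use no axis, base point or structure theorem for automorphisms. Besides Theorem~\ref{thm:DGO}, the only result quoted is the existence of the action on $\HH$, with its formula for the degree. Both are also used in \cite{Lon}.

The idea is to read the WPD condition on the recurrence $u_{i-1}+u_{i+1}=u_i^n$ satisfied by the coordinates of the iterates of $h_n$. A pole grows exponentially along this recurrence, so the maps to be counted are polynomial. They are then identified by an inequality: a polynomial cannot have small degree in two distant coordinate systems, and the extremal polynomials are the affine functions of one term of the recurrence. The tools have classical sources. Lemma~\ref{lem:growth} is the valuative form of the usual escape estimate for H\'enon maps \cite{FM,Ing}. Lemma~\ref{lem:basis} is an expansion in the style of S.~MacLane's key polynomials \cite{Mac}. The two degrees we use are approximations to the eigenvaluations of $h_n^{\pm1}$ in the sense of C.~Favre and M.~Jonsson \cite{FJ}. No result from these papers is needed.

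Section~\ref{sec:rec} proves a rigidity statement for the recurrence, Proposition~\ref{prop:rigid}. Section~\ref{sec:cremona} deduces Theorems~\ref{thm:WPD}, \ref{thm:simple} and~\ref{thm:SQ} from it.

\section{Rigidity of the H\'enon recurrence}\label{sec:rec}

Throughout, $\kk$ is a field, $K=\kk(x,y)$, and $n\geq2$.

\subsection{H\'enon sequences}

A \emph{H\'enon sequence} is a sequence $(u_i)_{i\in\Z}$ in $K$ such that $\kk(u_0,u_1)=K$ and
\[u_{i-1}+u_{i+1}=u_i^n\qquad\text{for all }i\in\Z.\]
This notion is stable under shifting the indices and under the reversal $i\mapsto-i$. By the recurrence, the polynomial ring $\kk[u_j,u_{j+1}]$ does not depend on $j$. We call it the \emph{ring of the sequence}, and we write $\deg_j$ for the total degree in the variables $u_j,u_{j+1}$.

A \emph{degree function} is a map $\nu\colon K\to\Z\cup\{-\infty\}$ such that $-\nu$ is a valuation trivial on $\kk$. Thus $\nu(uv)=\nu(u)+\nu(v)$ and $\nu(u\pm v)\leq\max(\nu(u),\nu(v))$, with equality if $\nu(u)\neq\nu(v)$. We need two examples: $\deg_j$, extended to quotients, and the order of the pole along an irreducible polynomial.

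\begin{lemma}\label{lem:growth}
Let $(u_i)$ be a H\'enon sequence and $\nu$ a degree function, and suppose that $\nu(u_j)>0$.
\begin{enumerate}
\item If $\nu(u_j)\geq\nu(u_{j-1})$, then $\nu(u_{j+s})=n^s\nu(u_j)$ for all $s\geq0$.
\item If $\nu(u_j)\geq\nu(u_{j+1})$, then $\nu(u_{j-s})=n^s\nu(u_j)$ for all $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) we have $\nu(u_j^n)>\nu(u_{j-1})$, so $\nu(u_{j+1})=n\nu(u_j)$. The hypotheses then hold at $j+1$, and we iterate. Reversal gives (2).
\end{proof}

In particular,
\begin{equation}\label{eq:deg}
\deg_j(u_{j+1+s})=\deg_j(u_{j-s})=n^s\qquad\text{for all }s\geq0.
\end{equation}

\subsection{Reduced monomials}

A \emph{reduced monomial} is a finite product $\prod_iu_i^{e_i}$ with $0\leq e_i<n$.

\begin{lemma}\label{lem:basis}
The reduced monomials form a $\kk$-basis of the ring of the sequence. For every $j$, the degree $\deg_j$ of a non-zero polynomial is the largest value of $\deg_j$ on the reduced monomials in its expansion.
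\end{lemma}

\begin{proof}
After a shift we may take $j=0$. By \eqref{eq:deg} and the recurrence, the homogeneous parts of highest degree of $u_{-s}$ and $u_{1+s}$ are $u_0^{n^s}$ and $u_1^{n^s}$. That of $\prod_iu_i^{e_i}$ is therefore $u_0^pu_1^q$, where
\[p=\sum_{s\geq0}e_{-s}n^s,\qquad q=\sum_{s\geq0}e_{1+s}n^s.\]
These are expansions in base $n$, so each pair of integers $p,q\geq0$ arises from exactly one reduced monomial. Hence the parts of highest degree cannot cancel in a linear combination, which gives linear independence and the formula for the degree. The reduced monomials span by induction on the degree.
\end{proof}

Fix $N\geq0$ and consider the two degrees $\alpha=\deg_{-N-1}$ and $\beta=\deg_N$, which are exchanged by reversal. By \eqref{eq:deg},
\begin{equation}\label{eq:ab}
\alpha(u_i)\geq n^{N+i}\quad\text{and}\quad\beta(u_i)\geq n^{N-i}\quad\text{for all $i$, with equalities if }|i|\leq N.
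\end{equation}

\begin{lemma}\label{lem:product}
Every non-constant $P$ in the ring of the sequence satisfies $\alpha(P)\beta(P)\geq n^{2N}$. If equality holds, then $P=\lambda u_m+\mu$ with $\lambda\in\kk^*$, $\mu\in\kk$ and $|m|\leq N$.
\end{lemma}

\begin{proof}
Let $U\neq1$ be any reduced monomial in the expansion of $P$, and let $u_m$ be one of its factors. Lemma~\ref{lem:basis} and \eqref{eq:ab} give
\[\alpha(P)\geq\alpha(U)\geq\alpha(u_m)\geq n^{N+m},\qquad\beta(P)\geq\beta(U)\geq\beta(u_m)\geq n^{N-m}.\]
Multiplying gives the inequality. If it is an equality, so are the six inequalities above. Then $U=u_m$, and $m$ is determined by $\alpha(P)=n^{N+m}$, so $U$ is the only non-constant monomial of $P$. Finally $|m|\leq N$, because $n^{N+m}$ and $n^{N-m}$ are integers.
\end{proof}

\subsection{Comparison of two sequences}

We say that a rational function has \emph{degree less than $D$} if it is a quotient of two polynomials of degree less than $D$.

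\begin{prop}\label{prop:rigid}
Assume that $n$ is not a power of the characteristic of $\kk$. Let $r\geq1$ and $N=2r+1$. Let $(x_i)$ and $(y_i)$ be H\'enon sequences such that, for $j=N$ and for $j=-N-1$, each of the pairs $(x_j,x_{j+1})$ and $(y_j,y_{j+1})$ consists of rational functions of degree less than $n^r$ in the other. Then
\[(y_0,y_1)=(\lambda x_m,\lambda^nx_{m+1})\]
for some integer $m$ with $|m|\leq N$ and some $\lambda\in\kk$ with $\lambda^{n^2-1}=1$.
\end{prop}

\begin{proof}
The hypotheses are unchanged if we exchange the two sequences or reverse both.

\smallskip
\emph{Step 1: the two sequences have the same ring.}
Let $A$ be the ring of $(x_i)$. Suppose that $y_0$ or $y_1$ is not in $A$. It then has a pole along some irreducible $\pi\in A$. Let $\nu$ be the order of the pole along $\pi$. Lemma~\ref{lem:growth} gives $\nu(y_{N+1})\geq n^N$ if $\nu(y_1)\geq\nu(y_0)$, and $\nu(y_{-N})\geq n^N$ otherwise. But each of $y_{N+1}$ and $y_{-N}$ has a denominator of degree less than $n^r$ in some pair of generators of $A$. Such a denominator is divisible by $\pi$ fewer than $n^r$ times, a contradiction. So all the $y_i$ lie in $A$, and by symmetry the two rings are equal.

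The rational functions in the hypothesis are therefore polynomials of degree less than $n^r$. Let $\alpha,\beta$ be the two degrees on $A$ attached to $(x_i)$ and $N$, and let $\alpha',\beta'$ be those attached to $(y_i)$ and $N$.

\smallskip
\emph{Step 2: there are constants $a,b>0$ such that}
\begin{equation}\label{eq:prop}
\alpha(y_i)=a\,n^{N+i}=a\,\alpha'(y_i)\quad\text{and}\quad\beta(y_i)=b\,n^{N-i}=b\,\beta'(y_i)\qquad\text{for }|i|\leq r+1.
\end{equation}
Each $\alpha(y_i)$ is a positive integer. If $\alpha(y_{-r-2})\geq\alpha(y_{-r-1})$, then Lemma~\ref{lem:growth}(2) gives $\alpha(y_{-N-1})=n^r\alpha(y_{-r-2})\geq n^r$, contrary to the hypothesis. So $\alpha(y_{-r-1})>\alpha(y_{-r-2})$, and by Lemma~\ref{lem:growth}(1) the sequence $(\alpha(y_i))_{i\geq-r-1}$ is geometric with ratio $n$. Together with \eqref{eq:ab}, this proves the claim for $\alpha$. Reversal gives the claim for $\beta$.

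\smallskip
\emph{Step 3: we have $ab\leq1$.}
Expand $x_0$ in reduced monomials of the sequence $(y_i)$. Since $x_0$ has degree $n^N$ in $x_{-N-1},x_{-N}$, the hypothesis gives $\alpha'(x_0)<n^{N+r}$. Likewise $\beta'(x_0)<n^{N+r}$. By Lemma~\ref{lem:basis} and \eqref{eq:ab}, the expansion involves only the $y_i$ with $|i|<r$. So \eqref{eq:prop} applies to each of its monomials $Y=\prod_iy_i^{e_i}$, and
\[\alpha(Y)=a\,\alpha'(Y)=a\sum_ie_in^{N+i}.\]
These values are pairwise distinct, by uniqueness of expansions in base $n$. Hence $\alpha(x_0)$ is the largest of them, which is $a\,\alpha'(x_0)$ by Lemma~\ref{lem:basis}. In the same way $\beta(x_0)=b\,\beta'(x_0)$. Lemma~\ref{lem:product}, applied to the sequence $(y_i)$, now yields
\[n^{2N}=\alpha(x_0)\beta(x_0)=ab\,\alpha'(x_0)\beta'(x_0)\geq ab\,n^{2N}.\]

\smallskip
\emph{Step 4: conclusion.}
For $-1\leq i\leq2$, Steps 2 and 3 give $\alpha(y_i)\beta(y_i)\leq n^{2N}$. By Lemma~\ref{lem:product}, $y_i=\lambda_ix_{m_i}+\mu_i$ with $\lambda_i\in\kk^*$, $\mu_i\in\kk$ and $|m_i|\leq N$. Since $n^{N+m_i}=\alpha(y_i)=a\,n^{N+i}$, we have $m_i=m+i$, where $m=m_0$. For $i=0$ and $i=1$, the recurrence for $(y_i)$ reads
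\[(\lambda_ix_{m+i}+\mu_i)^n=\lambda_{i-1}x_{m+i-1}+\lambda_{i+1}x_{m+i+1}+\mu_{i-1}+\mu_{i+1}.\]
Expand the left side, replace $x_{m+i}^n$ by $x_{m+i-1}+x_{m+i+1}$, and compare the coefficients of the reduced monomials. We obtain
\[\lambda_{i-1}=\lambda_{i+1}=\lambda_i^n\qquad\text{and}\qquad\binom ns\lambda_i^s\mu_i^{n-s}=0\quad\text{for }0<s<n.\]
One of these binomial coefficients is non-zero in $\kk$. In characteristic $0$ this is clear. In characteristic $p$, write $n=st$ with $s$ a power of $p$ and $t$ prime to $p$. Then $t>1$ by assumption, and $(1+T)^n=(1+T^s)^t$ shows that $\binom ns=t\neq0$ in $\kk$. Therefore $\mu_0=\mu_1=0$, $\lambda_1=\lambda_0^n$ and $\lambda_0=\lambda_1^n$. The proposition follows with $\lambda=\lambda_0$.
\end{proof}

\section{Application to the Cremona group}\label{sec:cremona}

\subsection{The action on the Picard--Manin space}

The \emph{degree} of $f\in\Bir(\PP_\kk)$ is the common degree of three coprime homogeneous polynomials defining $f$. In affine coordinates, both components of $f$ are thus quotients of polynomials of degree at most $\deg f$.

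We use the following standard fact; see \cite{Can} and \cite[\S4]{CL}. In the Picard--Manin space of $\PP_{\bar\kk}$, the sheet of the hyperboloid of self-intersection $1$ that contains the class $\ell$ of a line is a real hyperbolic space $\HH$ of infinite dimension. In particular it is geodesic and $\delta$-hyperbolic. The group $\Bir(\PP_{\bar\kk})$, and hence its subgroup $\Bir(\PP_\kk)$, acts on $\HH$ by isometries, and
\begin{equation}\label{eq:cosh}
\cosh\dist(\ell,f\ell)=\deg f.
\end{equation}
Note that \eqref{eq:cosh} implies $\deg f^{-1}=\deg f$.

\subsection{The iterates of $h_n$}

Write $h=h_n$, and let $(x_i)$ be the H\'enon sequence with $x_0=x$ and $x_1=y$. The sequences $(x_i\circ h)$ and $(x_{i+1})$ satisfy the recurrence and agree for $i=0,1$, so they are equal. Hence
\[h^j=(x_j,x_{j+1})\qquad\text{for all }j\in\Z.\]
By \eqref{eq:deg}, $\deg h^j=n^{|j|}$. So $\dist(\ell,h^j\ell)=\argcosh(n^{|j|})\geq|j|\log n$, and $h$ is loxodromic.

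For any $g\in\Bir(\PP_\kk)$, the functions $y_i=x_i\circ g$ form a second H\'enon sequence, because composition with $g$ is a $\kk$-automorphism of $K$. As $(y_j,y_{j+1})=h^jg$, we have
\begin{equation}\label{eq:conj}
(y_j,y_{j+1})=(h^jgh^{-j})(x_j,x_{j+1}),\qquad(x_j,x_{j+1})=(h^jgh^{-j})^{-1}(y_j,y_{j+1}).
\end{equation}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:WPD}]
It remains to check the WPD property. Let $z\in\HH$ and $\epsilon\geq0$, and put $\epsilon'=\epsilon+2\dist(z,\ell)$. Choose $r\geq1$ with $n^r>\cosh\epsilon'$, and set $N=2r+1$ and $M=2N+1$.

Let $f\in\Fix_\epsilon\{z,h^Mz\}$. By the triangle inequality, $f$ moves $\ell$ and $h^M\ell$ by at most $\epsilon'$. By \eqref{eq:cosh}, the maps $f$ and $h^{-M}fh^M$ and their inverses have degree less than $n^r$. If we put $g=h^{-N}fh^N$, these two maps are $h^jgh^{-j}$ for $j=N$ and $j=-N-1$. So by \eqref{eq:conj}, Proposition~\ref{prop:rigid} applies to $(x_i)$ and $(x_i\circ g)$. It gives
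\[g=(\lambda x_m,\lambda^nx_{m+1}),\qquad|m|\leq N,\quad\lambda^{n^2-1}=1.\]
Hence $\Fix_\epsilon\{z,h^Mz\}$ has at most $(2N+1)(n^2-1)$ elements.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:simple} and~\ref{thm:SQ}]
Since $6$ is not a prime power, Theorem~\ref{thm:WPD} applies to $h_6$ over every field. By Theorem~\ref{thm:DGO}(1), some power $h_6^m$ with $m\geq1$ generates a free normal subgroup. This subgroup is non-trivial because $h_6$ has infinite order. It is proper because, being torsion-free, it does not contain the involution $(x,y)\mapsto(y,x)$.

Finally, the maps $(x,y)\mapsto(x,y+P(x))$ with $P\in\kk[x]$ form a subgroup that is not finitely generated. So $\Bir(\PP_\kk)$ is not virtually cyclic, and it is SQ-universal by Theorem~\ref{thm:DGO}(2).
\end{proof}

\end{document}
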